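\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\ep{\epsilon}

\begin{document}

\title[Self-consistent localization equations in open media]{Scaling limits and conformal covariance of self-consistent localization equations in three-dimensional open media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-consistent equations of wave localization, with a position-dependent diffusion coefficient, on subsets of the cubic lattice with absorbing boundary. We first show that they have exactly one positive solution in each finite medium. Next, we prove that near the mobility edge the solution has a scaling limit, in every bounded Lipschitz domain and in a class of unbounded ones. At the mobility edge and without absorption, the limit is M\"obius covariant. This gives the $1/z$ law for the diffusion coefficient in a half-space, with its constant. Finally, we prove one-parameter scaling for the transmission through a slab of thickness $L$. In particular, the critical transmission is asymptotic to a constant times $L^{-2}$, with no logarithmic factor.
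\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the self-consistent equations of localization in an open medium $\Lambda\subsetneq\Z^3$,
\begin{equation}\label{main}
\begin{cases}
\sigma I(n,n')+\sum_{m\sim n}D_{nm}\big(I(n,n')-I(m,n')\big)=1_{\{n=n'\}},& n,n'\in\Lambda,\\[1mm]
\dfrac1{D(n)}=1+\dfrac1\beta\, I(n,n),& n\in\Lambda,
\end{cases}
\end{equation}
where $m\sim n$ means $|m-n|=1$, and $I(n,n')=0$, $D(n)=1$ for $n\notin\Lambda$. Our standing assumption is

\medskip
\noindent{\bf (H0)} $\beta>0$, $\sigma\ge0$, and $D_{nm}=\big(\frac12D(n)^p+\frac12D(m)^p\big)^{1/p}$ for a fixed $p\ge0$. For $p=0$ this means $D_{nm}=\sqrt{D(n)D(m)}$.
\medskip

System \eqref{main} describes the mean intensity $I$ of a wave in a disordered sample. Interference along closed paths lowers the diffusion coefficient $D$ by an amount determined by the return intensity $I(n,n)$, which in turn depends on $D$ throughout the sample. The number $1/\beta$ measures the disorder, $\sigma$ is the absorption rate, and the lattice is the short-distance cutoff that the theory requires.

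The theory is due to Vollhardt and W\"olfle \cite{VW80,VW82}, who took $D$ to be constant. On all of $\Z^3$ with $\sigma=0$ this gives $D=1-\beta_c/\beta$, where
$$
\beta_c=\frac1{(2\pi)^3}\int_{[-\pi,\pi]^3}\frac{d\xi}{2\sum_{i=1}^3(1-\cos\xi_i)}.
$$
The value $\beta_c$ is called the {\it mobility edge}. Van Tiggelen, Lagendijk and Wiersma \cite{TLW} observed that in an open medium $D$ must depend on position. The resulting equations were derived diagrammatically in \cite{CS}, solved numerically in \cite{ST}, and used to interpret experiments on the localization of ultrasound in \cite{Hu}.

The basic question about \eqref{main} is how a large sample behaves near the mobility edge. The scaling hypothesis of \cite{AALR} says that its conductance depends on its size and its disorder through a single parameter. For position-independent $D$ this was derived in \cite{VW82} (see also \cite{Su}). For position-dependent $D$, the authors of \cite{TLW} predicted that at the mobility edge $D$ decays like $1/z$ at depth $z$, and that the transmission through a slab of thickness $L$ is of order $L^{-2}$. Cheung and Zhang \cite{CZ} argued for $L^{-2}\ln L$ instead. Cherroret, Skipetrov and van Tiggelen \cite{CST} disputed this on the basis of numerical solutions. To our knowledge, none of these predictions for the position-dependent equations has been proved, and it has not been shown that the cutoff can be removed.

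We settle these questions for \eqref{main}. We begin with the solvability of the system.

\begin{theorem}\label{thm1}
\begin{itemize}
\item[(1)] If $\Lambda$ is finite, then \eqref{main} has exactly one positive solution $D^\Lambda$. The iteration which solves the two equations in \eqref{main} alternately converges to it from every positive initial $D$.
\item[(2)] $D^\Lambda$ is nonincreasing in $\Lambda$. If $\Lambda\ne\Z^3$ is infinite, then the limit $D^\Lambda$ along finite subsets of $\Lambda$ is positive, and it solves \eqref{main} with $I$ the minimal Green function.
\end{itemize}
\end{theorem}

Next, we consider scaling limits. Let $\Omega$ be a nonempty proper open subset of $\R^3$, let $d(x)={\rm dist}(x,\R^3\setminus\Omega)$, and fix $\tau\in\R$ and $\omega\ge0$. For small $\delta>0$ put
\begin{equation}\label{scaling}
\Lambda=\{n:\delta n\in\Omega\},\qquad \beta=\beta_c+\tau\delta,\qquad \sigma=\omega\delta^3/\beta,
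\end{equation}
and
$$
r_\delta(\delta n)=\frac{\delta}{\beta D^\Lambda(n)},\qquad G_\delta(\delta n,\delta n')=\frac{I(n,n')}\beta .
$$
We assume

\medskip
\noindent{\bf (H1)} There is $c_0>0$ such that $B_t(\xi)\setminus\Omega$ contains a ball of radius $c_0t$ for every $\xi\in\partial\Omega$ and every real $t$ with $0<t\le\sup d$.

\medskip
\noindent{\bf (H2)} Either $d$ is bounded, or $\tau=\omega=0$.
\medskip

Bounded Lipschitz domains and convex domains satisfy (H1). A Borel function $q$ on $\Omega$ is called a {\it weight} if $A^{-1}d\le q\le Ad$ for some constant $A$. It is {\it regular at} $x$ if $q(y)=q(x)+\alpha\cdot(y-x)+O(|y-x|^2)$ for some $\alpha\in\R^3$. Let
$$
H=\Big\{h\in H^1_{\rm loc}(\Omega):\int_\Omega\frac{|\nabla h|^2}{d}+\frac{h^2}{d^3}<\infty\Big\},\qquad
E_q(h)=\int_\Omega\frac{|\nabla h|^2}{q}+\omega h^2 .
$$
The {\it resistance} of a ball $B\Subset\Omega$ is
$$
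R_q(B)=\sup\{2t-E_q(h):\ t\in\R,\ h\in H,\ h=t\text{ on }B\}.
$$

\begin{definition}[Limit equation]\label{def}
(1) If the weight $q$ is regular at $x$, its {\rm renormalized resistance} at $x$ is
$$
\M q(x)=\lim_{\ep\to0}\Big(R_q(B_\ep(x))-\frac{q(x)}{4\pi\ep}\Big).
$$
The limit exists by Lemma \ref{M-lemma}.

(2) An upper semicontinuous weight $u$ is a {\rm sub-solution} of
\begin{equation}\label{limit}
\M r=\tau r-1\quad\text{in }\Omega
\end{equation}
if $\M q(x)\ge\tau q(x)-1$ whenever the weight $q\ge u$ is regular at $x$ and $q(x)=u(x)$. A lower semicontinuous weight $v$ is a {\rm super-solution} if $\M q(x)\le\tau q(x)-1$ whenever the weight $q\le v$ is regular at $x$ and $q(x)=v(x)$. A {\rm solution} is a weight which is both.
\end{definition}

\begin{theorem}\label{thm2}
Assume (H0)--(H2).
\begin{itemize}
\item[(1)] As $\delta\to0$, $r_\delta$ converges locally uniformly in $\Omega$ to a solution $r_\Omega$ of \eqref{limit}, which does not depend on $p$.
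\item[(2)] If $\Omega$ is bounded and of class $C^2$, then $r_\Omega$ is the only solution of \eqref{limit}, and $r_\Omega/d\to4\pi$ at $\partial\Omega$. In general, $r_\Omega=\sup_Ur_U$, where $U\Subset\Omega$ ranges over open sets of class $C^2$.
\item[(3)] The measures with mass $\delta^6G_\delta(x,y)$ at $(x,y)$ converge vaguely on $\Omega\times\Omega$ to $G_\Omega(x,y)\,dx\,dy$, where $G_\Omega$ is the minimal Green function of $\omega-{\rm div}(r_\Omega^{-1}\nabla)$.
\end{itemize}
\end{theorem}

At the mobility edge the limit has more symmetry than the lattice.

\begin{theorem}\label{thm3}
Let $\tau=\omega=0$.
\begin{itemize}
\item[(1)] Suppose that $\Omega$ and $\Omega'$ satisfy (H1) and that a M\"obius transformation $\Psi$ maps $\Omega$ onto $\Omega'$. Let $|\Psi'|$ be its linear dilation factor. Then
$$
r_{\Omega'}(\Psi x)=|\Psi'(x)|\,r_\Omega(x),\qquad G_{\Omega'}(\Psi x,\Psi y)=G_\Omega(x,y).
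$$
\item[(2)] For $\Omega=B_\rho(0)$, $r_\Omega(x)=2\pi(\rho^2-|x|^2)/\rho$. For $\Lambda=\{n_3\ge1\}$, $\beta=\beta_c$ and $\sigma=0$,
$$
D^\Lambda(n)\sim\frac1{4\pi\beta_c\,n_3}\quad\text{as }n_3\to\infty .
$$
\end{itemize}
\end{theorem}

\begin{remark}
When $p=\sigma=0$, the function $\sqrt D$ satisfies the saddle point equations of the $O(N)$ spin model at $N=\infty$ (see \cite{Kn} for this limit). The half-space profile of the corresponding continuum field theory is known from formal calculations \cite{OO,Me}. Conformal invariance of that theory in the whole space is derived by renormalization group methods in \cite{CDRW}.
\end{remark}

Finally, we consider the slab $\Lambda=\{0<n_3<L\}$ with $\sigma=0$. Here $D^\Lambda$ depends only on $n_3$. The {\it transmission}, that is, the flux per site under a unit drop of intensity, is
$$
T_L(\beta)=\Big(\sum_{j=0}^{L-1}\frac1{D_{je_3,(j+1)e_3}}\Big)^{-1}.
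$$

\begin{theorem}\label{thm4}
There is a continuous and strictly increasing function $F:\R\to(0,\infty)$, independent of $p$, such that
$$
\lim_{L\to\infty}L^2\,T_L(\beta_c+\tau/L)=F(\tau)
$$
locally uniformly in $\tau$. Moreover,
$$
F(\tau)\sim\tau/\beta_c\ \text{ as }\tau\to+\infty,\qquad \ln F(\tau)\sim4\pi\tau\ \text{ as }\tau\to-\infty .
$$
\end{theorem}

\begin{remark}
(1) In particular $T_L(\beta_c)\sim F(0)L^{-2}$, as predicted in \cite{TLW,CST}. Since $F$ is a bijection, the conductance $g_L=L^2T_L$ satisfies $g_{bL}=F(bF^{-1}(g_L))+o(1)$ in the critical window. This is one-parameter scaling with correlation length exponent $1$. The two asymptotic formulas are Ohm's law and exponential localization.

(2) Our results concern \eqref{main}. We make no claim about the random wave equation that it is meant to approximate. The papers cited above work in the continuum, with other cutoffs and boundary conditions.
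\end{remark}

The proofs rest on the fact that $I(n,n)$ is an effective resistance, and is therefore increasing and concave in $1/D$. We take upper and lower limits of $r_\delta$ as in \cite{BS}, and show that they agree by examining their largest ratio, that is, their distance in the part metric \cite{Th}. This metric is used to identify two semicontinuous limits of solutions of a lattice equation in \cite{CaSh}. To pass from smooth to rough domains we adapt a convexity argument of Marcus and V\'eron \cite{MV}.

Section 2 contains a comparison principle and other tools. In Section 3 we prove Theorem \ref{thm1} and bound the solution. Section 4 treats the limit equation. Theorems \ref{thm2} and \ref{thm3} are proved in Section 5, and Theorem \ref{thm4} in Section 6.

\section{Preliminaries}

In this section, we rewrite \eqref{main} as one equation for $r_\delta$ and prove a comparison principle. We then record some facts on lattice Green functions and a Hardy inequality. The positive constants $c$, $C$ may change from line to line and do not depend on $\delta$.

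Let $Z_\delta=\delta\Z^3$ and $U_\delta=U\cap Z_\delta$. From now on $\Lambda$ is a subset of $Z_\delta$, and $\bar\Lambda$ consists of $\Lambda$ and its neighbors. For an edge $e=\{x,x+\delta e_i\}$, let $m_e$ be its midpoint and let $\nabla_eh=(h(x+\delta e_i)-h(x))/\delta$. For $q>0$, let $q_e$ be the power mean of order $-p$ of the values of $q$ at the ends of $e$. Put
$$
E^\delta_q(h)=\delta^3\sum_e\frac{|\nabla_eh|^2}{q_e}+\omega\delta^3\sum_xh(x)^2 .
$$
The minimal Green function $G^\Lambda_q$ of this form on $\Lambda$ satisfies
\begin{equation}\label{variational}
G_q^\Lambda(x,x)=\sup\{2h(x)-E_q^\delta(h):\ h\text{ finitely supported in }\Lambda\}.
\end{equation}
Define
$$
\F^\Lambda q(x)=G_q^\Lambda(x,x)-\beta q(x)/\delta .
$$
With $r=\delta/(\beta D)$ and $\omega=\beta\sigma/\delta^3$, system \eqref{main} becomes
\begin{equation}\label{lattice}
\F^\Lambda r=-1\ \text{ in }\Lambda,\qquad r=\delta/\beta\ \text{ outside }\Lambda .
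\end{equation}
Every solution satisfies $r\ge\delta/\beta$.

\begin{proposition}[Comparison principle]\label{comp}
\begin{itemize}
\item[(1)] If $x\in\Lambda_1\subset\Lambda_2$ and $q_1\le q_2$ on $\bar\Lambda_1$, then $G^{\Lambda_1}_{q_1}(x,x)\le G^{\Lambda_2}_{q_2}(x,x)$. If also $q_1(x)=q_2(x)$, then $\F^{\Lambda_1}q_1(x)\le\F^{\Lambda_2}q_2(x)$.
\item[(2)] $\F^\Lambda q(x)$ is concave in $q$, and $\F^\Lambda(Kq)\le K\F^\Lambda q$ for $K\ge1$. If $\omega=0$, then $\F^\Lambda(Kq)=K\F^\Lambda q$ for all $K>0$.
\item[(3)] Let $\Lambda$ be finite. If $\F^\Lambda q_1\ge-1\ge\F^\Lambda q_2$ in $\Lambda$ and $q_1\le q_2$ on $\bar\Lambda\setminus\Lambda$, then $q_1\le q_2$ in $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) This is immediate from \eqref{variational}.

(2) Regard the absorption term as a set of fixed resistors joining the sites to the ground. By Thomson's principle \cite[Section 2.4]{LP}, for finite $\Lambda$ the number $G_q^\Lambda(x,x)$ is the least energy of a unit flow from $x$ to the ground. It is thus a minimum of nondecreasing affine functions of the $q_e$, and each $q_e$ is concave in $q$. Infinite sets are handled by exhaustion. The other claims follow from \eqref{variational}, since $E^\delta_{Kq}\ge K^{-1}E^\delta_q$ for $K\ge1$, with equality for all $K>0$ if $\omega=0$.

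(3) Suppose that $K=\max_{\bar\Lambda}q_1/q_2>1$. The maximum is attained at some $x\in\Lambda$. Then $-1\le\F^\Lambda q_1(x)\le\F^\Lambda(Kq_2)(x)\le-K$, which is impossible.
\end{proof}

For $k\ge0$, let $Q_k(h)=\delta^3\sum_e|\nabla_eh|^2+k^2\delta^3\sum_xh^2$. Its Green function on $Z_\delta$ is the positive function
$$
\Gamma_{\delta,k}(x)=\frac1{(2\pi)^3}\int_{[-\pi/\delta,\pi/\delta]^3}\frac{e^{i\xi\cdot x}\,d\xi}{k^2+2\delta^{-2}\sum_i(1-\cos\delta\xi_i)} .
$$
Write $\Gamma_\delta=\Gamma_{\delta,0}$ and $\Gamma(x)=1/(4\pi|x|)$. By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{green1}
\Gamma_\delta(0)=\beta_c/\delta,\qquad\Gamma_\delta(x)=\Gamma(x)+O(\delta^2|x|^{-3})\quad(x\ne0).
\end{equation}
Hence $\Gamma_\delta(x)$ is comparable to $(|x|+\delta)^{-1}$, and $|\nabla_e\Gamma_\delta|\le C|m_e|^{-2}$. Moreover, $\Gamma_\delta$ and its difference quotients converge to $\Gamma$ and its derivatives locally uniformly away from $0$. Dominated convergence in the Fourier integral gives
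\begin{equation}\label{green2}
\sup_{x\in Z_\delta}\Big|\Gamma_\delta(x)-\Gamma_{\delta,k}(x)-\frac{1-e^{-k|x|}}{4\pi|x|}\Big|\to0\quad\text{as }\delta\to0,
\end{equation}
where the fraction is $k/(4\pi)$ at $x=0$. Let $\Delta_\delta$ be the lattice Laplacian. If $\varphi>0$ and $\Delta_\delta\varphi=k^2\varphi$ in $\Lambda$, then summation by parts shows that
\begin{equation}\label{ground}
\delta^3\sum_{e=\{x,y\}}\varphi(x)\varphi(y)|\nabla_eh|^2=Q_k(\varphi h)
\end{equation}
for $h$ finitely supported in $\Lambda$.

We will use the cutoff functions
$$
\chi_\ep=\min\{1,(2-\ep\psi)_+\},\qquad\psi(x)=\max\{-\ln d(x),\ln(1+|x|)\}.
$$
They have compact support in $\Omega$ and equal $1$ on any given compact subset for small $\ep$. Since $d(x)\le C(1+|x|)$, they satisfy $|\nabla\chi_\ep|\le C\ep/d$.

\begin{lemma}\label{hardy}
Assume (H1) and (H2).
\begin{itemize}
\item[(1)] There is $C_1$ such that, for $h$ finitely supported in $\Omega_\delta$,
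$$
\sum_{d(x)\ge C_1\delta}\frac{h(x)^2}{d(x)^3}\le C\sum_e\frac{|\nabla_eh|^2}{d(m_e)+\delta}.
$$
\item[(2)] For each weight $q$, $E_q^{1/2}$ is equivalent to the natural norm of $H$. For each $x\in\Omega$, the functions in $C_c^\infty(\Omega)$ which are constant near $x$ are dense in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $t$ be a power of $2$ with $C_1\delta/2\le t\le\sup d$. Cover $\{t\le d<2t\}$ by the cubes of side $6t$ centered at a maximal $t$-separated subset of $\partial\Omega$. These cubes have bounded overlap, and $d\le6t$ on them. If $C_1$ is large, then by (H1) $h$ vanishes on a fixed proportion of the lattice points of each cube. The Poincar\'e inequality in these cubes gives
$$
\sum_{t\le d(x)<2t}\frac{h(x)^2}{d(x)^3}\le\frac Ct\sum_{d(m_e)\le6t}|\nabla_eh|^2 .
$$
Summing over $t$ proves (1).

(2) For $h\in H$ we have $\chi_\ep h\to h$ in $H$. Hence $C_c^\infty(\Omega)$ is dense by mollification. The argument in (1) gives $\int h^2/d^3\le C\int|\nabla h|^2/d$ on $C_c^\infty(\Omega)$, and so on $H$. By (H2), $\omega\int h^2\le C\int h^2/d^3$. Finally, a smooth function can be made constant on $B_\ep(x)$ by a smooth change in $B_{2\ep}(x)$ of energy $O(\ep^3)$.
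\end{proof}

\section{Positive solutions}

In this section, we prove Theorem \ref{thm1} and show that $r_\delta$ is comparable to $d$. We start from an explicit family of super-solutions.

\begin{lemma}\label{barrier}
Let $\Lambda$ be finite, and let $k\ge0$ satisfy $\Gamma_{\delta,k}(0)\le\beta/\delta$. Let $\mu\ne0$ be a positive measure with finite support in $Z_\delta\setminus\Lambda$. Then
$$
q=\frac{\langle\mu,\Gamma_{\delta,k}*\mu\rangle}{(\Gamma_{\delta,k}*\mu)^2}
$$
satisfies $q\ge\delta/\beta$ on $Z_\delta$ and $\F^\Lambda q\le-1$ in $\Lambda$.
\end{lemma}

\begin{proof}
Normalize $\mu$ so that the numerator is $1$, and let $\varphi=\Gamma_{\delta,k}*\mu$. By the Cauchy--Schwarz inequality, $\varphi^2\le\Gamma_{\delta,k}(0)\le\beta/\delta$. This is the first claim.

For $e=\{y,y'\}$ we have $1/q_e\ge\varphi(y)\varphi(y')$, because $p\ge0$. By \eqref{ground}, $E^\delta_q(h)\ge Q_k(\varphi h)$ for $h$ supported in $\Lambda$. Fix $x\in\Lambda$ and let $\nu=\varphi(x)^{-1}1_{\{x\}}-\mu$. Then $h(x)=\langle\nu,\varphi h\rangle$, and so
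$$
2h(x)-E_q^\delta(h)\le\langle\nu,\Gamma_{\delta,k}*\nu\rangle=q(x)\Gamma_{\delta,k}(0)-2+1\le\beta q(x)/\delta-1 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Take $\delta=1$. One step of the iteration is the map $\Phi$ given by $\Phi q(x)=(1+G_q^\Lambda(x,x))/\beta$ in $\Lambda$ and $\Phi q=1/\beta$ elsewhere. It is continuous and order preserving. The iterates of the constant $1/\beta$ increase. They stay below the function of Lemma \ref{barrier}, with $k$ large and $\mu$ a point mass. Hence they converge to a solution $r$, which is unique by Proposition \ref{comp}(3).

For $K\ge1$ we have $\Phi(Kr)\le Kr$. The iterates of $Kr$ therefore decrease to a solution, which must be $r$. Any positive initial function satisfies $1/\beta\le\Phi q\le Kr$ for some $K$, so its iterates converge to $r$ as well.

(2) The solution on a larger finite set is a super-solution on a smaller one, so $r$ is nondecreasing in $\Lambda$. If $\Lambda\neq\Z^3$, Lemma \ref{barrier} bounds the solutions on all finite subsets of $\Lambda$ by the same function. Along an exhaustion $\Lambda_j\uparrow\Lambda$ they thus increase to a finite limit $r$, which does not depend on the exhaustion. By \eqref{variational}, $G^{\Lambda_j}_{r_j}(x,x)\uparrow G_r^\Lambda(x,x)$. Hence $r$ solves \eqref{lattice}.
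\end{proof}

Next, we remove the divergent part of $G_q^\Lambda(x,x)$. Fix a radial function $\zeta\in C_c^\infty(B_{1/2}(0))$ with $\zeta=1$ on $B_{1/4}(0)$. Let $s\ge10\delta$ and $B_{s/2}(x)\cap Z_\delta\subset\Lambda$. Put
$$
\gamma_\delta(y)=\zeta\big((y-x)/s\big)\Gamma_\delta(y-x),\qquad f_\delta=\Delta_\delta\gamma_\delta+\delta^{-3}1_{\{x\}},
$$
and let $a=q(x)$ and $b_e=1-a/q_e$. Since $\Gamma_\delta$ is harmonic away from $0$, the function $f_\delta$ involves only $\Gamma_\delta$ and its first differences on an annulus, and $|f_\delta|\le Cs^{-3}$. For every $w$,
$$
\delta^3\sum_e\nabla_e\gamma_\delta\nabla_ew=w(x)-\delta^3\sum f_\delta w .
$$
Substitute $h=a\gamma_\delta+w$ in \eqref{variational}, and use $1/q_e=(1-b_e)/a$ and $\beta=\beta_c+\tau\delta$. We obtain
\begin{equation}\label{expansion}
\begin{split}
\F^\Lambda q(x)+\tau a={}&a\delta^3\sum(f_\delta-\omega a\gamma_\delta)\gamma_\delta+a\delta^3\sum_eb_e|\nabla_e\gamma_\delta|^2\\
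&+\sup_w\big\{2\ell_\delta(w)-E_q^\delta(w)\big\},
\end{split}
\end{equation}
where $w$ is finitely supported in $\Lambda$ and
$$
\ell_\delta(w)=\delta^3\sum(f_\delta-\omega a\gamma_\delta)w+\delta^3\sum_eb_e\nabla_e\gamma_\delta\nabla_ew .
$$

Suppose that on $B_s(x)$ the function $q$ is the restriction of a $C^2$ function satisfying
\begin{equation}\label{smooth}
q\ge a/A,\qquad s|\nabla q|+s^2|\nabla^2q|\le Aa .
\end{equation}
The power mean is smooth and symmetric, so $q_e=q(m_e)+O(a\delta^2/s^2)$. Since $|m_e-x|\ge\delta/2$, it follows that
\begin{equation}\label{be}
b_e=a^{-1}\nabla q(x)\cdot(m_e-x)+O(|m_e-x|^2/s^2).
\end{equation}
The linear term is odd about $x$ and contributes nothing to the second sum in \eqref{expansion}. Taking $w=0$, we conclude that \eqref{smooth} implies
\begin{equation}\label{crude}
\F^\Lambda q(x)\ge-\tau a-C_A\big(a/s+\omega sa^2\big).
\end{equation}

\begin{lemma}\label{bounds}
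Assume (H1) and (H2). For small $\delta$,
$$
c\,d\le r_\delta\le C(d+\delta)\quad\text{on }Z_\delta .
$$
The lower bound does not require (H1), and $c$ depends only on $p$ and on upper bounds for $|\tau|d$ and $\omega d^3$.
\end{lemma}

\begin{proof}
For the upper bound, take $k=0$ if $\tau\ge0$, and $k>4\pi|\tau|$ if $\tau<0$. By \eqref{green2}, $\Gamma_{\delta,k}(0)\le\beta/\delta$ for small $\delta$. Let $x\in\Omega_\delta$, let $\xi\in\partial\Omega$ be nearest to $x$, and let $t=\max\{d(x),C_1\delta\}$. Let $\mu$ be the uniform probability measure on the lattice points of the ball in $B_t(\xi)\setminus\Omega$ given by (H1). By \eqref{green1}, \eqref{green2} and (H2),
$$
\langle\mu,\Gamma_{\delta,k}*\mu\rangle\le C/t,\qquad\Gamma_{\delta,k}*\mu(x)\ge c/t .
$$
Apply Lemma \ref{barrier} and Proposition \ref{comp}(3) on finite subsets of $\Omega_\delta$. This gives $r_\delta(x)\le Ct$.

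For the lower bound, let $z\in\Omega_\delta$, $\rho=d(z)$, and $P(y)=(\rho^2-|y-z|^2)/\rho$. Let $K$ be the minimum of $r_\delta/P$ over the lattice points of $B_\rho(z)$, attained at $x$. Put $s=(\rho-|x-z|)/2$, so that $2s\le P(x)\le4s$. If $s<10\delta$, then $K\ge1/(40\beta)$. Otherwise $KP$ satisfies \eqref{smooth} on $B_s(x)$ with an absolute constant $A$. Proposition \ref{comp}(1) and \eqref{crude}, with $\Lambda=B_{s/2}(x)\cap Z_\delta$, then give
$$
1\le C\big(K+|\tau|\rho K+\omega\rho^3K^2\big).
$$
In both cases $K\ge c$, and so $r_\delta(z)\ge c\rho$.
\end{proof}

\section{The limit equation}

In this section, we establish the basic properties of $\M$ and prove a comparison principle for \eqref{limit}. We write $\M^\Omega_\omega$ when the domain or the absorption has to be specified.

Let the weight $q$ be regular at $x$, and let $B_s(x)\Subset\Omega$. Put $a=q(x)$, $b=1-a/q$ and $\gamma(y)=\zeta((y-x)/s)\Gamma(y-x)$. Let $f$ be the smooth function which equals $\Delta\gamma$ away from $x$. Since $|b\nabla\gamma|\le C/|y-x|$, the functional
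$$
\ell(w)=\int(f-\omega a\gamma)w+b\nabla\gamma\cdot\nabla w
$$
is bounded on $H$. For any bounded linear functional $\ell$ on $H$, let
$$
N(\ell,q)=\sup_{w\in H}\{2\ell(w)-E_q(w)\}.
$$

\begin{lemma}\label{M-lemma}
If $x_\ep=x+O(\ep^2)$, then $R_q(B_\ep(x_\ep))-a/(4\pi\ep)$ converges as $\ep\to0$ to
\begin{equation}\label{M-formula}
\M q(x)=a\int(f-\omega a\gamma)\gamma+a\ {\rm p.v.}\!\int b|\nabla\gamma|^2+N(\ell,q).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B_\ep(x_\ep)$. Let $f^\ep$ and $\gamma^\ep$ be the translates of $f$ and $\min\{\gamma,1/(4\pi\ep)\}$ centered at $x_\ep$. If $w\in H$ equals a constant $t$ on $B$, then $\int\nabla\gamma^\ep\cdot\nabla w=t-\int f^\ep w$. Substituting $h=a\gamma^\ep+w$ in the definition of $R_q(B)$ gives
$$
R_q(B)-\frac a{4\pi\ep}=a\int(f^\ep-\omega a\gamma^\ep)\gamma^\ep+a\int b|\nabla\gamma^\ep|^2+\sup_w\{2\ell^\ep(w)-E_q(w)\}.
$$
Here $w\in H$ is constant on $B$, and $\ell^\ep$ is defined as $\ell$, using $f^\ep$ and $\gamma^\ep$.

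Outside $B$ we have $|x_\ep-x|\le C|y-x_\ep|^2$. Hence, on the support of $\nabla\gamma^\ep$,
$$
b(y)=a^{-1}\alpha\cdot(y-x_\ep)+O(|y-x_\ep|^2).
$$
The linear term contributes nothing to $\int b|\nabla\gamma^\ep|^2$. The remaining integrand and $|b\nabla\gamma^\ep|^2$ are both $O(|y-x_\ep|^{-2})$, and so are uniformly integrable. Thus the two integrals converge, and $\ell^\ep\to\ell$ in the dual of $H$. The supremum tends to $N(\ell,q)$ by the density in Lemma \ref{hardy}(2).
\end{proof}

For a ball $B=B_\rho(z)$, let
$$
\varrho_B(y)=2\pi(\rho^2-|y-z|^2)/\rho .
$$

\begin{lemma}\label{M-properties}
Let all the weights below be regular at $x$.
\begin{itemize}
\item[(1)] $\M_\omega q(x)$ is nonincreasing in $\omega$, and $\M_\omega(Kq)=K\M_{K\omega}q$. If $\Omega_1\subset\Omega_2$, $q_1\le q_2$ on $\Omega_1$ and $q_1(x)=q_2(x)$, then $\M^{\Omega_1}q_1(x)\le\M^{\Omega_2}q_2(x)$.
\item[(2)] Let $\Omega$ be bounded and of class $C^2$, and let $\Psi$ be a M\"obius transformation with no pole in $\bar\Omega$. If $q'(\Psi y)=|\Psi'(y)|q(y)$, then $\M_0^{\Psi\Omega}q'(\Psi x)=\M_0^\Omega q(x)$.
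\item[(3)] For a ball $B$ of radius $\rho$, $-1-\omega\rho^3\le\M_\omega^B\varrho_B\le\M_0^B\varrho_B=-1$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The resistances $R_q$ have the corresponding properties.

(2) When $\omega=0$, a change of variables gives $E_{q'}(h\circ\Psi^{-1})=E_q(h)$. Hence $R_{q'}(\Psi B_\ep(x))=R_q(B_\ep(x))$. The ball $\Psi B_\ep(x)$ has center $\Psi x+O(\ep^2)$ and radius $|\Psi'(x)|\ep(1+O(\ep^2))$. Indeed, this is clear for similarities. For the unit inversion the center is $x/(|x|^2-\ep^2)$ and the radius is $\ep/(|x|^2-\ep^2)$. Now apply Lemma \ref{M-lemma}.

(3) For $\omega=0$, radial symmetry gives
$$
R_{\varrho_B}(B_\ep(z))=\int_\ep^\rho\frac{2\pi(\rho^2-t^2)/\rho}{4\pi t^2}\,dt=\frac\rho{2\ep}-1+\frac\ep{2\rho}.
$$
So $\M_0\varrho_B(z)=-1$. The M\"obius automorphisms of $B$ act transitively and preserve $\varrho_B$ in the sense of (2). Hence $\M_0\varrho_B=-1$ in $B$.

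The same computation shows that, for a small hyperbolic ball centered at $x$, the maximizer $g$ for $\omega=0$ satisfies $0\le g\le\coth t-1$, where $t$ is the hyperbolic distance from $x$. Lebesgue measure is at most $(\rho/2)^3$ times hyperbolic volume, so
$$
\int g^2\le(\rho/2)^3\,4\pi\int_0^\infty(\coth t-1)^2\sinh^2t\,dt\le\rho^3 .
$$
Using $g$ as a trial function for $\omega>0$ gives the lower bound.
\end{proof}

As in the Loewner--Nirenberg problem \cite{LN}, interior and exterior balls determine the boundary behavior.

\begin{lemma}\label{boundary}
Let $u$ be a sub-solution and $v$ a super-solution of \eqref{limit}.
\begin{itemize}
\item[(1)] On every ball $B\subset\Omega$ of radius $\rho$, $v\ge\varrho_B/(1+2\pi|\tau|\rho+\omega\rho^3)$.
\item[(2)] If $\Omega$ is bounded and of class $C^2$, then
$$
\limsup_{d(x)\to0}\frac{u(x)}{d(x)}\le4\pi\le\liminf_{d(x)\to0}\frac{v(x)}{d(x)} .
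$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) We may assume $B\Subset\Omega$. Then $K=\min_Bv/\varrho_B$ is attained at some $x\in B$, and we may assume $K<1$. Let $q=K\varrho_B$ near $x$ and $q=v$ elsewhere. By Lemma \ref{M-properties},
$$
\tau K\varrho_B(x)-1\ge\M^\Omega q(x)\ge\M^B(K\varrho_B)(x)\ge-K(1+\omega\rho^3).
$$
Since $\varrho_B\le2\pi\rho$, this proves (1).

(2) The bound for $v$ follows from (1), applied to interior tangent balls with $\rho\to0$. For $u$, let $B_\rho(z)$ be a small exterior tangent ball, let $\rho/2<\rho'<\rho$, and put $P(y)=2\pi(|y-z|^2-\rho'^2)/\rho'$. Since $u\le Cd$, the number $K=\sup_\Omega u/P$ is attained at some $x\in\Omega$. Let $q=KP$ near $x$ and $q=u$ elsewhere. The inversion in $\partial B_{\rho'}(z)$ maps $\Omega$ into $B_{\rho'}(z)$ and transforms $P$ into $\varrho_{B_{\rho'}(z)}$. By Lemma \ref{M-properties},
$$
\tau u(x)-1\le\M_\omega q(x)\le\M_0q(x)\le-K .
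$$
If $K>1$, then $P(x)\le u(x)\le C$. Thus $d(x)\le|x-z|\le C\sqrt\rho$, and $u(x)\le C\sqrt\rho$. In every case, $K\le1+C\sqrt\rho$.

Given $y\in\Omega$, choose the ball tangent at a boundary point nearest to $y$, and let $\rho'\to\rho$. We get
$$
u(y)\le(1+C\sqrt\rho)\big(4\pi d(y)+2\pi d(y)^2/\rho\big).
$$
Let $d(y)\to0$ and then $\rho\to0$.
\end{proof}

The next estimate uses the truncation argument of \cite{LSW}. Its constant does not depend on the regularity of $q$.

\begin{lemma}\label{outer}
Let $A^{-1}d\le q\le Ad$, let $x$ lie in a compact set $\Sigma\subset\Omega$ on which $d\ge4\rho$, and let $\ep<\rho/2$. Let $g$ be the maximizer in the definition of $R=R_q(B_\ep(x))$. Then
$$
\int_{\Omega\setminus B_\rho(x)}\frac{|\nabla g|^2}q+\omega g^2\le C,
$$
where $C$ depends only on $\Omega$, $\Sigma$, $\rho$, $A$ and $\omega$.
\end{lemma}

\begin{proof}
We have $E_q(g,h)=t$ whenever $h\in H$ equals $t$ on $B_\ep(x)$. In particular $g=R=E_q(g)$ on this ball, and $0\le g\le R$ by truncation. Testing with $\min\{g,t\}$ gives
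$$
E_q(\min\{g,t\})\le t\quad\text{for }0<t\le R .
$$
Let $m$ and $M$ be the infimum and supremum of $g$ on $\{\rho\le|y-x|\le2\rho\}$. Harnack's inequality for uniformly elliptic equations \cite[Theorem 8.20]{GT} gives $M\le Cm$. By Lemma \ref{hardy}(2), $cm^2\le E_q(\min\{g,m\})\le m$. Hence $M\le C$. Testing with $(g-M)_+1_{\Omega\setminus B_\rho(x)}$ shows that $g\le M$ outside $B_\rho(x)$. The integral in the lemma is therefore at most $E_q(\min\{g,M\})\le M$.
\end{proof}

\begin{proposition}\label{visc-comp}
Let $\Omega$ be bounded and of class $C^2$. If $u$ is a sub-solution and $v$ is a super-solution of \eqref{limit}, then $u\le v$.
\end{proposition}

\begin{proof}
Assume that $K=\sup u/v>1$. By Lemma \ref{boundary}(2) and semicontinuity, $\Sigma_0=\{u=Kv\}$ is a nonempty compact subset of $\Omega$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\Sigma_0$. Let $\Sigma\subset\Omega$ be a compact neighborhood of the support of $\chi$.

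First, we double the variables as in \cite{CIL}. Let $(x_n,y_n)$ maximize
$$
e^{-n|x-y|^2}u(x)/v(y)
$$
on $\Sigma\times\Sigma$. Put $h_n=x_n-y_n$ and $K_n=u(x_n)/v(y_n)$. Then $Ke^{n|h_n|^2}\le K_n\le C$. So $h_n\to0$, and along a subsequence $x_n$ and $y_n$ tend to a point of $\Sigma_0$. For large $n$,
$$
S_n(y)=y+\chi(y)h_n
$$
is a diffeomorphism of $\Omega$. It is a translation on $B_\rho(y_n)$ for some small $\rho$ independent of $n$. Since $|S_n(y)-y|\le|h_n|$, maximality gives $u\circ S_n\le K_nv$ on the support of $\chi$. The same inequality holds elsewhere because $K_n\ge K$.

Next, we construct one test function for both $u$ and $v$. Let
$$
P^\pm(y)=v(y_n)\exp\big(2nh_n\cdot(y-y_n)\pm n|y-y_n|^2\big).
$$
Varying one variable at a time in the maximum, we find that $u\circ S_n\le K_nP^+$ and $v\ge P^-$ near $y_n$. Let $q_n=\min\{v,P^+\}$ on a small ball around $y_n$, and $q_n=v$ elsewhere. Then $P^-\le q_n\le P^+$ near $y_n$, so $q_n$ is regular at $y_n$. Moreover,
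$$
K_n^{-1}u\circ S_n\le q_n\le v\quad\text{in }\Omega,
$$
with equalities at $y_n$. In particular, $q_n$ and $\tilde q_n=q_n\circ S_n^{-1}$ are weights with a constant $A$ independent of $n$. By Definition \ref{def} and Lemma \ref{M-properties}(1),
$$
\M q_n(y_n)\le\tau v(y_n)-1,\qquad K_n\M\tilde q_n(x_n)\ge\M(K_n\tilde q_n)(x_n)\ge\tau K_nv(y_n)-1 .
$$
Therefore
\begin{equation}\label{gap}
\M\tilde q_n(x_n)-\M q_n(y_n)\ge1-1/K .
\end{equation}

Finally, let $g$ be the maximizer for $\tilde R=R_{\tilde q_n}(B_\ep(x_n))$. The derivative of $S_n$ is the identity on $B_\rho(y_n)$ and differs from it by $O(|h_n|)$ elsewhere. By Lemma \ref{outer},
$$
E_{q_n}(g\circ S_n)\le E_{\tilde q_n}(g)+C|h_n|=\tilde R+C|h_n|,
$$
with $C$ independent of $n$ and $\ep$. Since $g\circ S_n=\tilde R$ on $B_\ep(y_n)$, we get $R_{q_n}(B_\ep(y_n))\ge\tilde R-C|h_n|$. As $\tilde q_n(x_n)=q_n(y_n)$, letting $\ep\to0$ shows that the left side of \eqref{gap} is at most $C|h_n|$. This is impossible for large $n$.
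\end{proof}

\section{Scaling limits}

In this section, we prove Theorems \ref{thm2} and \ref{thm3}. We assume (H0)--(H2) and begin with three lemmas. The first relates the lattice operator to $\M$.

\begin{lemma}\label{consistency}
Let $\delta\to0$ along a sequence. Let $q_\delta>0$ satisfy $cd\le q_\delta\le C(d+\delta)$ on $Z_\delta$, and let $q^\pm$ be weights such that
$$
q^-(y)\le\liminf_{\delta\to0,\,y'\to y}q_\delta(y')\le\limsup_{\delta\to0,\,y'\to y}q_\delta(y')\le q^+(y)\quad\text{for a.e. }y\in\Omega .
$$
\begin{itemize}
\item[(1)] Let $\ell_\delta(w)=\delta^3\sum\phi_\delta w+\delta^3\sum_eJ_\delta(e)\nabla_ew$. Suppose that $\phi_\delta$ and $J_\delta$ are supported in a fixed compact subset of $\Omega$, and that their piecewise constant extensions converge in $L^2$ to a function $\phi$ and a vector field $J$. Let $\ell(w)=\int\phi w+J\cdot\nabla w$, and let $N_\delta$ be the supremum of $2\ell_\delta(w)-E^\delta_{q_\delta}(w)$ over $w$ finitely supported in $\Omega_\delta$. Then
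$$
N(\ell,q^-)\le\liminf N_\delta\le\limsup N_\delta\le N(\ell,q^+).
$$
\item[(2)] Suppose that on a ball centered at $x$, all $q_\delta$ and $q^\pm$ agree with one positive $C^2$ function. If $x_\delta\to x$, then all limit points of $\F^{\Omega_\delta}q_\delta(x_\delta)+\tau q_\delta(x_\delta)$ lie in $[\M q^-(x),\M q^+(x)]$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $w\in C_c^\infty(\Omega)$, Fatou's lemma gives $\limsup E^\delta_{q_\delta}(w)\le E_{q^-}(w)$. The lower bound follows by density.

For the upper bound, take $w_\delta$ with $2\ell_\delta(w_\delta)-E^\delta_{q_\delta}(w_\delta)\ge\max\{0,N_\delta-\delta\}$. By Lemma \ref{hardy}(1), $|\ell_\delta(w)|^2\le CE^\delta_{q_\delta}(w)$, so the energies of the $w_\delta$ are bounded. Along a subsequence realizing $\limsup N_\delta$, the piecewise constant extensions of $w_\delta$ and of its difference quotients converge weakly in $L^2_{\rm loc}(\Omega)$ to some $w$ and $\nabla w$. By Lemma \ref{hardy}(1) and lower semicontinuity, $w\in H$. Also $\ell_\delta(w_\delta)\to\ell(w)$.

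Let $X\in C_c(\Omega;\R^3)$. From the inequality $t^2/q\ge2tt'-qt'^2$ and Fatou's lemma,
$$
\liminf E^\delta_{q_\delta}(w_\delta)\ge\int2X\cdot\nabla w-q^+|X|^2+\omega w^2 .
$$
The supremum of the right side over $X$ is $E_{q^+}(w)$. This proves (1).

(2) Use \eqref{expansion} at $x_\delta$ with a small fixed $s$. By \eqref{green1} and \eqref{be}, we have $f_\delta\to f$, $\gamma_\delta\to\gamma$ and $b_e\nabla_e\gamma_\delta\to b\nabla\gamma$ uniformly away from $x$. Near $x$ these functions are $O((|y-x_\delta|+\delta)^{-1})$, so they converge in $L^2$. After the odd term in \eqref{be} is removed, the summand in the second sum of \eqref{expansion} is $O(|m_e-x_\delta|^{-2})$. That sum therefore tends to the principal value in \eqref{M-formula}. The supremum in \eqref{expansion} is covered by (1).
\end{proof}

For $x\in\Omega$, define
$$
u(x)=\limsup_{\delta\to0,\,y\to x}r_\delta(y),\qquad v(x)=\liminf_{\delta\to0,\,y\to x}r_\delta(y).
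$$
By Lemma \ref{bounds}, these are weights. They are upper and lower semicontinuous, respectively.

\begin{lemma}\label{relaxed}
$u$ is a sub-solution and $v$ is a super-solution of \eqref{limit}.
\end{lemma}

\begin{proof}
Let $q\ge u$ be a weight which is regular at $x$, with $q(x)=u(x)$. For large $A$, the polynomial $P(y)=q(x)+\alpha\cdot(y-x)+A|y-x|^2$ satisfies $P\ge q+|y-x|^2$ near $x$. For small $\eta$, the function $u/P$ thus has the strict maximum $1$ at $x$ on $\bar B_\eta(x)$. Hence, along a sequence $\delta\to0$, the maximum $\lambda_\delta$ of $r_\delta/P$ over the lattice points of this ball tends to $1$ and is attained at points $x_\delta\to x$.

Let $q_\delta=P$ on the ball and $q_\delta=r_\delta/\lambda_\delta$ elsewhere. Then $r_\delta\le\lambda_\delta q_\delta$, with equality at $x_\delta$. So
$$
-1\le\F^{\Omega_\delta}(\lambda_\delta q_\delta)(x_\delta).
$$
The right side equals $\lambda_\delta\F^{\Omega_\delta}q_\delta(x_\delta)$, computed with $\lambda_\delta\omega$ in place of $\omega$. The proof of Lemma \ref{consistency} is unchanged when $\omega$ is replaced by a sequence tending to $\omega$. It follows that
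$$
\M q^\eta(x)\ge\tau q(x)-1,
$$
where $q^\eta=P$ on $\bar B_\eta(x)$ and $q^\eta=q$ elsewhere.

Now $|q^\eta-q|\le C|y-x|^21_{\bar B_\eta(x)}$, and in particular $q^\eta/q\to1$ uniformly as $\eta\to0$. Each term in \eqref{M-formula} therefore converges, and $\M q^\eta(x)\to\M q(x)$. Thus $u$ is a sub-solution. For $v$, replace $A$ by $-A$ and maxima by minima, and use the lower bound in Lemma \ref{consistency}(2).
\end{proof}

The last lemma shows that neither the boundary layer nor a neighborhood of infinity contributes much to the resistance.

\begin{lemma}\label{truncation}
For each compact $\Sigma\subset\Omega$ and each $\eta>0$, there is an open set $V$ with $\Sigma\subset V\Subset\Omega$ such that $\F^{V_\delta}r_\delta\ge-1-\eta$ on $\Sigma_\delta$ for small $\delta$.
\end{lemma}

\begin{proof}
Fix $\rho$ with $d\ge4\rho$ on $\Sigma$. Take $\ep$ so small that $\chi=\chi_\ep$ equals $1$ within distance $3\rho$ of $\Sigma$, and let $V\Subset\Omega$ be a neighborhood of its support. Let $x\in\Sigma_\delta$, let $\Lambda$ be finite with $\overline{V_\delta}\subset\Lambda\subset\Omega_\delta$, and put $g=G^\Lambda_{r_\delta}(x,\cdot)$.

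Let $g_0\ge g$ be the Green function with the same conductances and no absorption. We repeat the proof of Lemma \ref{outer} for $g_0$. The energy of $\min\{g_0,t\}$, without the absorption term, is at most $t$. By Lemma \ref{bounds}, the conductances $1/(r_\delta)_e$ are bounded above and below on $B_{3\rho}(x)$. Positive harmonic functions for such conductances satisfy a Harnack inequality with a constant independent of $\delta$ \cite{De}. Together with Lemma \ref{hardy}(1) and the maximum principle, this gives $g_0\le M$ outside $B_\rho(x)$, where $M$ is independent of $x$, $\Lambda$, $\ep$ and $\delta$. Applying Lemma \ref{hardy}(1) to $\min\{g_0,M\}$, we obtain
$$
\delta^3\sum_{|y-x|\ge\rho,\ d(y)\ge C_1\delta}\frac{g(y)^2}{d(y)^3}\le C .
$$

Since $E^\delta_{r_\delta}(g,\chi^2g)=g(x)$, $|\nabla\chi|\le C\ep/d$ and $r_\delta\ge cd$, we have for small $\delta$
$$
E^\delta_{r_\delta}(\chi g)=g(x)+\delta^3\sum_{e=\{y,y'\}}\frac{g(y)g(y')|\nabla_e\chi|^2}{(r_\delta)_e}\le g(x)+C\ep^2 .
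$$
By \eqref{variational}, $G^{V_\delta}_{r_\delta}(x,x)\ge G^\Lambda_{r_\delta}(x,x)-C\ep^2$. Let $\Lambda\uparrow\Omega_\delta$, and choose $\ep$ with $C\ep^2\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We prove (1) and (2) together. First, let $\Omega$ be bounded and of class $C^2$. By Lemma \ref{relaxed} and Proposition \ref{visc-comp}, $u\le v$. Hence $u=v$, and $r_\delta$ converges locally uniformly to a solution of \eqref{limit}. It is the only solution by Proposition \ref{visc-comp}, so it does not depend on $p$. Its boundary behavior is given by Lemma \ref{boundary}(2).

Next, let $\Omega$ be general. For $U\Subset\Omega$ of class $C^2$, let $r_\delta^U$ be the solution of \eqref{lattice} on $U_\delta$. It increases with $U$ and converges to $r_U$. Put $\underline r=\sup_Ur_U$. Then $\underline r\le v$, and it remains to show that $u\le\underline r$.

Fix $U$ and $\eta\in(0,1)$. Let $V$ be given by Lemma \ref{truncation} for $\Sigma=\bar U$. Choose $W\Subset\Omega$ of class $C^2$ such that ${\rm dist}(\cdot,\R^3\setminus W)\ge d/2$ near $\bar V$. Apply the lower bound in Lemma \ref{bounds} to $W$ and the upper bound to $\Omega$. There is $\theta\in(0,1/2]$, independent of $U$, $V$, $W$ and $\eta$, such that $r_\delta^W\ge2\theta r_\delta$ on $\overline{V_\delta}$ for small $\delta$. Define $w$ on this set by
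$$
r_\delta^W=\theta r_\delta+(1-\theta)w .
$$
Then $w\ge\theta r_\delta\ge\theta cd$. By Proposition \ref{comp}(1) and (2), on $U_\delta$ we have
\begin{align*}
-1\ge\F^{V_\delta}r_\delta^W&\ge\theta\F^{V_\delta}r_\delta+(1-\theta)\F^{V_\delta}w\\
&\ge-\theta(1+\eta)+(1-\theta)\F^{U_\delta}w .
\end{align*}
Thus $\F^{U_\delta}w\le-1+\eta$, and so $\F^{U_\delta}(w/(1-\eta))\le-1$. Also $w\ge\delta/\beta$ on $\overline{U_\delta}$ for small $\delta$. Proposition \ref{comp}(3) gives $w\ge(1-\eta)r_\delta^U$. Letting $\delta\to0$, we obtain
$$
\theta u\le r_W-(1-\theta)(1-\eta)r_U\le\underline r-(1-\theta)(1-\eta)r_U\quad\text{in }U .
$$
Let $\eta\to0$ and $U\uparrow\Omega$. Then $\theta u\le\theta\underline r$. Hence $u=v=\underline r$, and this function solves \eqref{limit} by Lemma \ref{relaxed}.

(3) For $\phi\in C_c(\Omega)$, Lemma \ref{consistency}(1) with $q^\pm=r_\Omega$ gives
$$
\delta^6\sum_{x,y}G_\delta(x,y)\phi(x)\phi(y)\to\sup_{w\in H}\Big\{2\int\phi w-E_{r_\Omega}(w)\Big\}.
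$$
Since $C_c^\infty(\Omega)$ is dense in $H$, the right side is $\iint G_\Omega(x,y)\phi(x)\phi(y)\,dx\,dy$. Polarization and the nonnegativity of $G_\delta$ give vague convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Let $U\Subset\Omega$ be of class $C^2$. The transformation $q\mapsto q'$ in Lemma \ref{M-properties}(2) preserves weights, their order and their regularity at a point. It therefore maps $r_U$ to a solution in $\Psi U$, which is $r_{\Psi U}$ by uniqueness. Taking the supremum over $U$ gives the formula for $r_{\Omega'}$. Then $E_{r_{\Omega'}}(h\circ\Psi^{-1})=E_{r_\Omega}(h)$ for $h\in C_c^\infty(\Omega)$, which gives the formula for $G_{\Omega'}$.

(2) By Lemma \ref{M-properties}(1) and (3), $\varrho_B$ solves \eqref{limit} in a ball $B$. So $r_B=\varrho_B$. Mapping $B$ onto $\Omega=\{x_3>0\}$ gives $r_\Omega(x)=4\pi x_3$. The lattice solution in the half-space depends only on $n_3$. With $\delta=1/n_3$,
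$$
\frac1{\beta_cn_3D^\Lambda(n)}=r_\delta(e_3)\to4\pi .\qedhere
$$
\end{proof}

\section{Transmission through slabs}

In this section, we prove Theorem \ref{thm4}. Let $\Omega=\R^2\times(0,1)$, $\omega=0$ and $\delta=1/L$. The solutions depend only on $z=x_3$. We denote them by $r_{\delta,\tau}$ and their limit by $r_\tau$.

\begin{proof}[Proof of Theorem \ref{thm4}]
We have $1/(L^2T_L)=\beta\delta\sum_e(r_{\delta,\tau})_e$, where $e$ runs through the edges of a vertical segment across the slab. By Theorem \ref{thm2} and Lemma \ref{bounds},
$$
L^2T_L(\beta_c+\tau/L)\to F(\tau):=\Big(\beta_c\int_0^1r_\tau(z)\,dz\Big)^{-1}\in(0,\infty).
$$

First, we prove continuity and monotonicity. Let $\tau<\tau'$ and $M=\sup_{Z_\delta}r_{\delta,\tau}$. Replacing $\tau$ by $\tau'$ lowers $\F^\Lambda q$ by $(\tau'-\tau)q$. Apply Proposition \ref{comp}(3) on finite subsets of $\Omega_\delta$ and pass to the limit. We get
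\begin{equation}\label{tau-comp}
\frac{r_{\delta,\tau}}{1+(\tau'-\tau)M}\le r_{\delta,\tau'}\le r_{\delta,\tau}.
\end{equation}
Hence $F$ is continuous and nondecreasing, and the convergence is locally uniform in $\tau$.

Assume that $F(\tau)=F(\tau')$. Then $r_\tau=r_{\tau'}$. For $t>0$, let
$$
w_\delta=(1+t)r_{\delta,\tau}-t\,r_{\delta,\tau'}\ge r_{\delta,\tau}.
$$
Then $w_\delta\to r_\tau$ locally uniformly. Let $\F$ be the operator on $\Omega_\delta$ with parameter $\tau$, so that $\F r_{\delta,\tau'}=-1+(\tau'-\tau)r_{\delta,\tau'}$. Since $r_{\delta,\tau}$ is a convex combination of $w_\delta$ and $r_{\delta,\tau'}$, concavity gives
\begin{equation}\label{strict}
\F w_\delta\le-1-t(\tau'-\tau)r_{\delta,\tau'} .
\end{equation}
As $r_\tau$ is continuous, there are $x\in\Omega$ and a quadratic polynomial $P$ which touches $r_\tau$ strictly from below at $x$ on a small closed ball, on which $P>0$. The lattice minimum of $w_\delta/P$ on this ball tends to $1$ and is attained at points $x_\delta\to x$. By Proposition \ref{comp}(1) and \eqref{crude}, $\liminf\F w_\delta(x_\delta)\ge-C$, with $C$ independent of $t$. This contradicts \eqref{strict} for large $t$. So $F$ is strictly increasing.

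Next, let $\tau>0$. The constant $q=1/\tau$ satisfies $q\ge\delta/\beta$ and $G_q^\Lambda(x,x)\le q\beta_c/\delta$. Thus $\F^\Lambda q\le-1$, and $r_\tau\le1/\tau$. Combining this with Lemma \ref{boundary}(1), we have
$$
\frac{2\pi d}{1+2\pi\tau d}\le r_\tau\le\frac1\tau .
$$
By dominated convergence, $F(\tau)\sim\tau/\beta_c$ as $\tau\to+\infty$.

Finally, let $\tau<0$ and $0<\ep<1/4$. Given $x\in\Omega$, take a ball of radius $\ep$ outside $\Omega$, tangent at a boundary point nearest to $x$. Apply Lemma \ref{barrier} with $k>4\pi|\tau|$ and $\mu$ uniform on the lattice points of this ball. Let $\delta\to0$, using \eqref{green1} and \eqref{green2}, and then let $k\to4\pi|\tau|$. This gives $r_\tau\le C_\ep e^{8\pi|\tau|(d+2\ep)}$, with $C_\ep$ independent of $\tau$. Since $d\le1/2$,
\begin{equation}\label{loc-upper}
\int_0^1r_\tau\le C_\ep e^{4\pi|\tau|(1+4\ep)} .
\end{equation}

For the opposite bound, let $|\tau|$ be so large that $k=4\pi|\tau|-1/\ep\ge1$. Define $k_\delta>0$ by $\cosh(k_\delta\delta)=1+k^2\delta^2/2$, and put
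$$
\varphi=\cosh\big(k_\delta(z-\tfrac12)\big),\qquad q=\varphi^{-2},\qquad U=\{d>\ep\}.
$$
Then $k_\delta\to k$, $\Delta_\delta\varphi=k^2\varphi$, and $1/q_e\le(1+O(\delta^2))\varphi(y)\varphi(y')$ for $e=\{y,y'\}$. Let $d(x)\ge2\ep$. By the maximum principle, \eqref{green1} and \eqref{green2}, the Green function of $Q_k$ on $U_\delta$ is at least
$$
\Gamma_{\delta,k}(0)-\sup_{|y|\ge\ep}\Gamma_\delta(y)=\frac{\beta_c}\delta-\frac{k+1/\ep}{4\pi}+o(1)=\frac\beta\delta+o(1)
$$
at $(x,x)$. By \eqref{ground}, $\F^{U_\delta}q(x)\ge-o(1)q(x)$ as $\delta\to0$, uniformly for $d(x)\ge2\ep$.

Let $\lambda$ be the minimum of $r_{\delta,\tau}/q$ on $\overline{U_\delta}$. If it were attained at a point $x$ with $d(x)\ge2\ep$, then
$$
-1\ge\lambda\F^{U_\delta}q(x)\ge-o(1)\,r_{\delta,\tau}(x),
$$
which is impossible for small $\delta$. So it is attained where $\ep-\delta\le d<2\ep$. By \eqref{tau-comp} and Lemma \ref{bounds}, $r_{\delta,\tau}\ge r_{\delta,0}\ge cd$, with $c$ independent of $\tau$. Letting $\delta\to0$, we find
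$$
r_\tau(z)\ge c\ep\,\frac{\cosh^2(k(\frac12-2\ep))}{\cosh^2(k(z-\frac12))}\quad\text{for }\ep<z<1-\ep .
$$
Hence
\begin{equation}\label{loc-lower}
\int_0^1r_\tau\ge c\,\ep\,k^{-1}e^{k(1-4\ep)} .
\end{equation}
In \eqref{loc-upper} and \eqref{loc-lower}, take logarithms and divide by $|\tau|$. Let $\tau\to-\infty$ and then $\ep\to0$. This gives $\ln F(\tau)\sim4\pi\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AALR} E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Scaling theory of localization: absence of quantum diffusion in two dimensions, Phys. Rev. Lett. 42 (1979), 673--676.

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{CDRW} S. Cabrera, G. De Polsi, A. Ran\c{c}on and N. Wschebor, Conformal invariance of the large-$N$ limit of the $O(N)$ universality class, arXiv:2604.24675.

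\bibitem{CaSh} F. Cao and W. Shen, Spreading speeds and transition fronts of lattice KPP equations in time heterogeneous media, Discrete Contin. Dyn. Syst. 37 (2017), 4697--4727.

\bibitem{CS} N. Cherroret and S. E. Skipetrov, Microscopic derivation of self-consistent equations of Anderson localization in a disordered medium of finite size, Phys. Rev. E 77 (2008), 046608.

\bibitem{CST} N. Cherroret, S. E. Skipetrov and B. A. van Tiggelen, Comment on ``Scaling behavior of classical wave transport in mesoscopic media at the localization transition'', arXiv:0709.2619.

\bibitem{CZ} S. K. Cheung and Z. Q. Zhang, Scaling behavior of classical wave transport in mesoscopic media at the localization transition, Phys. Rev. B 72 (2005), 235102.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

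\bibitem{De} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, Rev. Mat. Iberoamericana 15 (1999), 181--232.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Hu} H. Hu, A. Strybulevych, J. H. Page, S. E. Skipetrov and B. A. van Tiggelen, Localization of ultrasound in a three-dimensional elastic network, Nature Phys. 4 (2008), 945--948.

\bibitem{Kn} H. J. F. Knops, Infinite spin dimensionality limit for nontranslationally invariant interactions, J. Math. Phys. 14 (1973), 1918--1920.

\bibitem{LL} G. F. Lawler and V. Limic, Random Walk: A Modern Introduction, Cambridge University Press, 2010.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43--77.

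\bibitem{LN} C. Loewner and L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in Contributions to Analysis, Academic Press, 1974, 245--272.

\bibitem{LP} R. Lyons and Y. Peres, Probability on Trees and Networks, Cambridge University Press, 2016.

\bibitem{MV} M. Marcus and L. V\'eron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, Arch. Rational Mech. Anal. 144 (1998), 201--231.

\bibitem{Me} M. A. Metlitski, Boundary criticality of the $O(N)$ model in $d=3$ critically revisited, arXiv:2009.05119.

\bibitem{OO} K. Ohno and Y. Okabe, The $1/n$ expansion for the extraordinary transition of semi-infinite system, Progr. Theoret. Phys. 72 (1984), 736--745.

\bibitem{ST} S. E. Skipetrov and B. A. van Tiggelen, Dynamics of Anderson localization in open 3D media, Phys. Rev. Lett. 96 (2006), 043902.

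\bibitem{Su} I. M. Suslov, Finite-size scaling from self-consistent theory of localization, arXiv:1104.0432.

\bibitem{Th} A. C. Thompson, On certain contraction mappings in a partially ordered vector space, Proc. Amer. Math. Soc. 14 (1963), 438--443.

\bibitem{TLW} B. A. van Tiggelen, A. Lagendijk and D. S. Wiersma, Reflection and transmission of waves near the localization threshold, Phys. Rev. Lett. 84 (2000), 4333--4336.

\bibitem{VW80} D. Vollhardt and P. W\"olfle, Diagrammatic, self-consistent treatment of the Anderson localization problem in $d\le2$ dimensions, Phys. Rev. B 22 (1980), 4666--4679.

\bibitem{VW82} D. Vollhardt and P. W\"olfle, Scaling equations from a self-consistent theory of Anderson localization, Phys. Rev. Lett. 48 (1982), 699--702.

\end{thebibliography}

\end{document}
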